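# Exact Results for the Finite Size Scaling of Domain Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite size scaling of the correlation length in a model of rotating Rayleigh-Bénard convection, so far known from fits to simulations, is studied analytically. The measured inverse square length is shown to be the sum of a pattern term and a term due to the measuring window. At onset in a large circular cell both are evaluated for every solution that does not decay, chaotic or not. The ratio of the radius to the measured length then lies between 2.617 and 2.761, whatever the nonlinear couplings, compared with the fitted value 2.8.

---

Large systems driven away from equilibrium often settle into states that stay disordered in space and irregular in time. Most of what is known quantitatively about this spatiotemporal chaos comes from experiments and simulations, and both are limited to systems of moderate size. A length measured in such a state may reflect the dynamics, the walls, or the method of measurement, and it is hard to tell which. Here we separate these contributions for the domain chaos of rotating Rayleigh-Bénard convection.

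When a fluid layer heated from below rotates fast enough about the vertical, straight convection rolls are unstable to rolls of another orientation as soon as they appear [1]. The layer breaks into patches of rolls that continually invade one another. This happens at arbitrarily small distance $\varepsilon$ from threshold, so amplitude equations should apply. Tu and Cross [2] deduced from them a correlation length proportional to $\varepsilon^{-1/2}$ and a correlation time proportional to $\varepsilon^{-1}$. In the experiments of Hu, Ecke, and Ahlers [3] both grew much more slowly.

Several explanations have been offered. Laveder *et al.* [4] reproduced the smaller exponent of the length by adding noise to a model. Cross, Louie, and Meiron [5] simulated a deterministic model in circular cells of size $\Gamma$. They found that the measured lengths $\xi_M$ fall on one scaling curve, which they fitted by

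$$\xi_M^{-2}=a^2\varepsilon+b^2/\Gamma^2,\qquad a=0.091,\quad b=2.8. \tag{1}$$

Becker and Ahlers [6] then showed, by cutting images out of a large periodic simulation, that finite image size alone lowers the apparent exponent. With a maximum entropy estimate of the spectrum they recovered an exponent near $1/2$ from new experiments. Simulations of the fluid equations support the predicted time scale [7], and the experimental departure from it has been attributed to the centrifugal force [8]. The evidence on finite size effects is thus numerical or experimental. To our knowledge neither the form of Eq. (1) nor the value of $b$ has been derived, and the shares of the sidewall and of the image have not been calculated.

We reach three conclusions for the equation, cell, and window of Ref. [5]. Without the window the correlation length is at least $\varepsilon^{-1/2}$ in a cell of any size. With the window, Eq. (1) holds with controlled errors, its two terms being explicit averages over the solution. Finally, the scaling curve ends at $\varepsilon\Gamma^2=\pi^2$, and near this end point the averages can be evaluated without solving the dynamics. We do not prove that $a$ stays positive in an infinite system, and we return to this below.

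The equation is the one introduced in Ref. [9],

$$\partial_t\psi=\varepsilon\psi-L^2\psi-g_1\psi^3+g_2\,\hat{\mathbf z}\cdot\nabla\times[(\nabla\psi)^2\nabla\psi]+g_3\nabla\cdot[(\nabla\psi)^2\nabla\psi], \tag{2}$$

with $L=\nabla^2+1$. (The sign of the $L^2$ term is misprinted in the preprint of Ref. [5].) It holds in a disk of radius $\Gamma$, with $\psi=\hat{\mathbf n}\cdot\nabla\psi=0$ on the wall, and we extend $\psi$ by zero outside. We assume $g_1,g_3>0$. The coefficient $g_2$, which represents the rotation, is arbitrary. The linear threshold $\varepsilon_c$ is the minimum of $\int(Lu)^2/\int u^2$ over fields obeying the boundary conditions.

We call a smooth solution *persistent* if it exists for all $t\ge0$ and $\int\psi^2$ does not tend to zero. Averages are defined by

$$\langle f\rangle=\frac{\int_0^T dt\int f\,d^2x}{\int_0^T dt\int\psi^2\,d^2x},\qquad \|f\|=\langle f^2\rangle^{1/2}, \tag{3}$$

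with $T\to\infty$. If the limit does not exist, our statements hold for every limit point. The Hanning window on the inscribed square is $w(\mathbf x)=W(\mathbf x/\Gamma)$, where

$$W(\mathbf y)=\cos^2(\pi y_1/\sqrt2)\cos^2(\pi y_2/\sqrt2)\quad\text{for }|y_1|,|y_2|\le1/\sqrt2, \tag{4}$$

and $W=0$ elsewhere. The window passes a fraction $1/\Lambda=\langle w^2\psi^2\rangle$ of the intensity.

The lengths $\xi$ and $\xi_M$ are the inverse standard deviations of $k=|\mathbf k|$ in the time averaged structure factors of $\psi$ and of $w\psi$. (Ref. [5] normalizes each image before averaging, and we treat that variant afterwards.) Let $K$ denote multiplication by $k$ in Fourier space, and put

$$m_n=\Lambda\langle w^2\psi K^n\psi\rangle,\qquad \xi_w^{-2}\equiv m_2-m_1^2 .$$

Here the window weights the local density of each moment but does not enter the Fourier transform. In a statistically uniform state $\xi_w$ is therefore the bulk correlation length.

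The following statements hold for every persistent solution. Throughout, $C$ and the constants implied by $O(\cdot)$ are pure numbers. In (ii) and (iii) we take $\varepsilon\le1$ and $\Gamma$ large.

**(i)** For every $\Gamma$ we have $\varepsilon\ge\varepsilon_c$ and

$$\xi\ge\varepsilon^{-1/2}. \tag{5}$$

**(ii)** With $b^2\equiv\Gamma^2\Lambda\langle(\nabla w\cdot\nabla\psi)^2\rangle$,

$$\xi_M^{-2}=\xi_w^{-2}+\frac{b^2}{\Gamma^2}+O\!\left(\Lambda^2\left[\varepsilon\Gamma^{-1}+\Gamma^{-5/2}\right]\right), \tag{6}$$

$$\frac1{8\Gamma^2}\le\xi_M^{-2}\le C\Lambda\,(\varepsilon+\Gamma^{-2}). \tag{7}$$

If the mean intensity is axisymmetric, $\Lambda$ stays bounded as $\Gamma\to\infty$ at any fixed $\varepsilon\Gamma^2$. In that limit $\xi_M$ is of order $\Gamma$, and the relative error in Eq. (6) is $O(\Gamma^{-1/2})$ with a constant depending on $\varepsilon\Gamma^2$. If the time average of $\partial_i\psi\,\partial_j\psi$ becomes uniform under the window as $\varepsilon\to0$ and $\Gamma\to\infty$, with $\Lambda$ bounded, then

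$$b\to\pi\sqrt{2/3}=2.565,$$

whatever the distribution of roll orientations.

**(iii)** The threshold is $\varepsilon_c=\pi^2\Gamma^{-2}[1+O(\Gamma^{-2/5})]$. Suppose that $\delta=|\varepsilon\Gamma^2/\pi^2-1|+\Gamma^{-2/5}$ is small. Write $W$ in polar coordinates $(s,\theta)$ and let $c=\cos(\pi s/2)$. There is a positive measure $\alpha$ on the directions $\theta$ such that

$$\frac{\Gamma^2}{\xi_M^2}=\frac{\int d\alpha\int_0^1[\partial_s(Wc)]^2\,ds}{\int d\alpha\int_0^1(Wc)^2\,ds}+O(\delta^{1/2}). \tag{8}$$

Up to errors $O(\delta^{1/2})$ it follows that

$$\frac{5\pi}{6}\le\frac{\Gamma}{\xi_M}\le\pi\sqrt{\frac{139}{180}},\qquad \frac{\Gamma}{\xi_w}=\frac\pi2 . \tag{9}$$

No assumption on $\Lambda$ or on the symmetry of the state is needed here. If the mean intensity is axisymmetric, $\alpha$ is uniform, and Eq. (8) gives a single limiting number independent of $g_1$, $g_2$, and $g_3$.

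The dynamics enters only through the energy balance familiar from stability theory [10]. Multiply Eq. (2) by $\psi$ and integrate. The rotation term drops out because $\nabla\psi\times\nabla\psi=0$, leaving

$$\frac12\frac{d}{dt}\int\psi^2=\int\left[\varepsilon\psi^2-(L\psi)^2-g_1\psi^4-g_3(\nabla\psi)^4\right]. \tag{10}$$

The $\psi^4$ term keeps $\int\psi^2$ bounded. Moreover $\int\psi^2$ grows at most at the rate $2\varepsilon$, so a finite time integral would force it to tend to zero. For a persistent solution the denominator in Eq. (3) therefore diverges, and

$$\|L\psi\|^2+N=\varepsilon,\qquad N=\langle g_1\psi^4+g_3(\nabla\psi)^4\rangle\ge0. \tag{11}$$

Hence $\varepsilon\ge\varepsilon_c$. The variance of $k$ is at most the mean of $(k-1)^2$, and $(k-1)^2\le(k^2-1)^2$. Thus $\xi^{-2}\le\|L\psi\|^2\le\varepsilon$, which proves (i). We shall also use the consequences $\|\nabla\psi\|^2=1+O(\varepsilon^{1/2})$ and $\|\nabla^2\psi\|\le2$.

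We turn to the window. For a stationary signal its effect is the well known convolution of spectra [11]. The pattern in a cell is not stationary in space, so we proceed as in the localization formula of quantum mechanics [12]. The first two moments of the structure factor of $w\psi$ are exactly

$$\overline k=m_1+\Lambda I,\qquad \overline{k^2}=m_2+\Lambda J, \tag{12}$$

where $I=\langle w\psi K(w\psi)\rangle-\langle w^2\psi K\psi\rangle$ and $J=\langle(\nabla w)^2\psi^2\rangle$. Let $B=\langle(\nabla w\cdot\nabla\psi)^2\rangle$ and write $w=\int\tilde w(\mathbf p)e^{i\mathbf p\cdot\mathbf x}d^2p$. The transform of each factor in Eq. (4) decays as the inverse cube, so $\int p^j|\tilde w|\,d^2p=O(\Gamma^{-j})$ for $j=0,1,3/2$.

Each of $2I$, $J$, and $B$ is an integral of $\tilde w(\mathbf p)\tilde w(\mathbf q)\tilde\psi^*(\mathbf k')\tilde\psi(\mathbf k)$, with $\mathbf k'=\mathbf k+\mathbf p+\mathbf q$, against a kernel. After symmetrization the kernels are $-D$, $-\mathbf p\cdot\mathbf q$, and $-(\mathbf p\cdot\mathbf k)(\mathbf q\cdot\mathbf k')$ respectively, where

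$$D=k'-|\mathbf k+\mathbf p|-|\mathbf k+\mathbf q|+k,\qquad |D|\le2\min(p,q).$$

With $\lambda=|k^2-1|$ and $\lambda'=|k'^2-1|$ we have

$$|D-\mathbf p\cdot\mathbf q+(\mathbf p\cdot\mathbf k)(\mathbf q\cdot\mathbf k')|\le Cpq\,(p^{1/2}+q^{1/2}+\lambda+\lambda')+Cp\lambda\lambda'. \tag{13}$$

There are three cases to check. For $p+q\le1/8$ and $k\ge1/2$, Eq. (13) follows from Taylor's theorem, since the matrix of second derivatives of $k$ is $\delta_{ij}-k_ik_j+O(\lambda)$. For $p+q\le1/8$ and $k<1/2$, both $\lambda$ and $\lambda'$ exceed $1/2$, and the last term suffices. For $p+q>1/8$, we use $|D|\le32pq$ and $kk'\le1+(\lambda+\lambda')/2$.

The Schwarz inequality in $\mathbf k$ and $t$, together with $\|L\psi\|\le\varepsilon^{1/2}$, now gives

$$2I=J-B+O(\Gamma^{-5/2}+\varepsilon^{1/2}\Gamma^{-2}+\varepsilon\Gamma^{-1}).$$

Also $J$ and $B$ are $O(\Gamma^{-2})$, and $|m_1-1|\le(\Lambda\varepsilon)^{1/2}$. We insert these estimates in

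$$\xi_M^{-2}=\xi_w^{-2}+\Lambda(J-2m_1I)-\Lambda^2I^2$$

and use $2\varepsilon^{1/2}\Gamma^{-2}\le\varepsilon\Gamma^{-1}+\Gamma^{-3}$. The result is Eq. (6).

The value of $b$ for a uniform state follows from two facts. An integration by parts gives $\langle w^2(\nabla\psi)^2\rangle=\langle w^2\psi^2\rangle+O(\varepsilon^{1/2}+\Gamma^{-1})$. The window (4) satisfies

$$\int\partial_iw\,\partial_jw=\frac{2\pi^2}{3\Gamma^2}\,\delta_{ij}\int w^2 .$$

The upper bound in Eq. (7) is $\xi_M^{-2}\le\Lambda\|L(w\psi)\|^2$. The lower bound is an uncertainty relation. Put $v=w\psi$ and $X=\mathbf x\cdot\nabla+1$. This operator is antisymmetric and obeys $KX-XK=K$, so

$$\langle vKv\rangle=2\langle[(K-\overline k)v]\,Xv\rangle,\qquad \|Xv\|^2+\|v\|^2=\|\mathbf x\cdot\nabla v\|^2\le\Gamma^2\|\nabla v\|^2 .$$

Hence $\overline k^{\,2}\le4\Gamma^2\xi_M^{-2}\,\overline{k^2}$ and $\Gamma^2\overline{k^2}\ge1$. If $\overline k^{\,2}\ge\overline{k^2}/2$, the first inequality gives the lower bound. Otherwise $\xi_M^{-2}>\overline{k^2}/2$, and the second gives it.

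The sidewall requires a finer argument. The threshold $\pi^2/\Gamma^2$ and the envelope $c$ are what the amplitude equation gives for concentric rolls [13], and we do not claim them as new. A related reduction to one dimensional problems on rays gives the sharp norm of the Helmholtz resolvent [14]. Our difficulty is that a whole band of modes, growing in number with $\Gamma$, lies close to threshold, and the solution may wander among them. We need an estimate that controls all of them at once. We obtain it by the multiplier method of Rellich and Morawetz [15], with the tangent multiplier from the classical proof of Wirtinger's inequality [16].

Let $u$ obey the boundary conditions, and let $\mathbf Y$ and $f$ be Lipschitz continuous. Integration by parts gives

$$\int Lu\;\mathbf Y\cdot\nabla u=-\int\partial_iY_j\,\partial_iu\,\partial_ju+\frac12\int(\nabla\cdot\mathbf Y)[(\nabla u)^2-u^2], \tag{14}$$

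$$\int f[(\nabla u)^2-u^2]=-\int fu\,Lu-\int u\nabla f\cdot\nabla u . \tag{15}$$

To keep the multiplier finite we work in a slightly larger disk, of radius $\rho=\Gamma+\Gamma^{3/5}$, and from now on set $s=r/\rho$. Define

$$H=\frac\pi2\tan\frac{\pi s}2,\qquad \mathbf V=\frac H\rho\,\hat{\mathbf r},\qquad d=\nabla\cdot\mathbf V,\qquad Mu=\mathbf V\cdot\nabla u+\frac d2u .$$

Write $u_r$ and $u_\perp$ for the radial and azimuthal components of $\nabla u$. Equations (14) and (15) and one further integration by parts yield

$$\int Lu\,Mu=-\rho^{-2}\int\left[H'u_r^2+\frac Hs u_\perp^2\right]+\frac14\int u^2\nabla^2d,$$

$$\int(Mu)^2=\rho^{-2}\int H^2u_r^2-\frac14\int u^2\,(d^2+2\mathbf V\cdot\nabla d).$$

We now expand the square of $E=\rho(Lu+2Mu)$ and use $H'=H^2+\pi^2/4$. This gives the identity

$$\rho^2\int(Lu)^2=\int\left[E^2+\pi^2(\nabla u)^2+\left(\frac{4H}s-\pi^2\right)u_\perp^2+\rho^2Uu^2\right], \tag{16}$$

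with $U=d^2+2\mathbf V\cdot\nabla d-\nabla^2d$. In the cell $|d|\le C(\rho-r)^{-2}$ and $|U|\le C(\rho-r)^{-4}$, so $\rho^2U=O(\Gamma^{-2/5})$. The coefficient of $u_\perp^2$ is at least $\pi^4s^2/12$.

For an upper bound on the threshold take $u=J_0(r)\cos(\pi r/2\Gamma')$ in $r\le\Gamma'$, where $\Gamma'=\Gamma-O(1)$ is the last zero of $J_0$ in the cell. This function and its slope vanish at $\Gamma'$, and

$$Lu=(\pi/\Gamma')J_1(r)\sin(\pi r/2\Gamma')+O(\Gamma^{-2})J_0(r).$$

The large $r$ forms of the Bessel functions give $\varepsilon_c\le\pi^2\Gamma^{-2}[1+O(\Gamma^{-1}\ln\Gamma)]$. Applying Eq. (16) to the lowest eigenfunction gives the lower bound stated in (iii).

The same trial function shows that (iii) is not empty. On axisymmetric fields the $g_2$ term vanishes and Eq. (2) is a gradient flow. Once $\varepsilon$ exceeds the trial value, its potential has a nonzero minimizer, which is a persistent solution.

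Equation (16) also bounds $\Lambda$ at fixed $\mu=\varepsilon\Gamma^2$. Set $u=\psi$ and average. Then $\|E\|^2$ and $\langle(H/s)\psi_\perp^2\rangle$ are at most $C\mu$, and by the definition of $E$ so is $\|H\psi_r\|^2$. Hence $\langle H(\nabla\psi)^2\rangle\le C\mu$. Apply Eq. (15) with a cutoff $f$ that rises from 0 to 1 between $s=1-2\eta$ and $s=1-\eta$, where $\eta$ is a small constant divided by $\mu$. For large $\Gamma$ it shows that at least half of the intensity lies in $s<1-\eta$. The corners of the window reach the wall, so the angular average of $w^2$ has a positive lower bound in this region. Thus $\Lambda$ is bounded when the mean intensity is axisymmetric, and (ii) is proved.

Now let $\delta$ be small. The left side of the averaged Eq. (16) is at most $\pi^2+O(\delta)$, and the second term on the right is $\pi^2+O(\Gamma^{-1})$. Therefore

$$\|E\|^2+\|s\psi_\perp\|^2=O(\delta). \tag{17}$$

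This fixes the radial profile of the intensity. Call a function *slow* if it is a bounded Lipschitz function of $\mathbf x/\rho$, with bounds independent of $\Gamma$. Fix a smooth $\chi(s)\ge0$, supported in $1/4<s<1/2$, with $\int\chi c^2ds=1$. Define $\alpha$ by $\int f\,d\alpha=\langle f(\theta)\chi\psi^2\rangle$. We claim that for every slow $F$,

$$\langle F\psi^2\rangle=\int d\alpha\int_0^1Fc^2\,ds+O(\delta^{1/2}). \tag{18}$$

By Eq. (15) we may interchange $\psi^2$ and $(\nabla\psi)^2$ in such an average, with error $O(\Gamma^{-1})$.

To prove the claim, subtract $\chi(s)\int_0^1Fc^2ds$ from $F$. This reduces the problem to the case $\int_0^1Fc^2ds=0$ for every $\theta$. We then set

$$\phi=c^{-2}\int_0^sFc^2\,ds'=-c^{-2}\int_s^1Fc^2\,ds',\qquad\text{so that}\quad\partial_s\phi-2H\phi=F.$$

Rescaling the integration variable by $s$ in the first form, and by $1-s$ in the second, shows that $\phi/[s(1-s)]$ is slow. It follows that $\mathbf Y=\phi\hat{\mathbf r}$ and $\rho\nabla\cdot\mathbf Y$ are slow, and that $H\phi=O(s^2)$. It also follows that $\partial_\theta\phi/s$ and $\phi/s-\partial_s\phi$ are $O(s)$.

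We use this $\mathbf Y$ in Eq. (14), multiply by $\rho$, and average. On the left we substitute $\rho L\psi=E-2H\psi_r-\rho d\,\psi$. Since $\rho d\,\phi=O(\Gamma^{-3/5})$, Eq. (17) reduces the left side to $-2\langle H\phi(\nabla\psi)^2\rangle+O(\delta^{1/2})$. On the right the last term is $O(\Gamma^{-1})$ by Eq. (15). The first term is

$$-\left\langle\partial_s\phi\,(\nabla\psi)^2+\frac{\partial_\theta\phi}s\,\psi_r\psi_\perp+\left(\frac\phi s-\partial_s\phi\right)\psi_\perp^2\right\rangle=-\langle\partial_s\phi\,(\nabla\psi)^2\rangle+O(\delta^{1/2}).$$

Comparing the two sides gives $\langle F(\nabla\psi)^2\rangle=O(\delta^{1/2})$, which proves Eq. (18). The choice $F=1$ shows that $\alpha$ has total mass $2+O(\delta^{1/2})$. The choice $F=w^2$ then shows that $\Lambda$ is bounded.

We can now compute the measured length. With $v=w\psi$, the definition of $E$ gives

$$\rho Lv=2Z+e,\qquad Z=\mathbf A\cdot\nabla\psi,\qquad \mathbf A=\rho\nabla w-Hw\,\hat{\mathbf r}, \tag{19}$$

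where $e=wE+\rho(\nabla^2w-wd)\psi$. The gradient of $W$ is Lipschitz, and $w=O((1-s)^2)$. Hence $\|e\|=O(\delta^{1/2})$, and $\mathbf A$ is slow and vanishes at the center. In Fourier space Eq. (19) reads

$$\rho(1-k)\tilde v=\tilde Z+\frac{1-k}{1+k}\,\tilde Z+\frac{\tilde e}{1+k}.$$

The second term on the right is bounded in modulus by the transform of $(1-\nabla^2)^{-1/2}LZ$. Now

$$LZ=\nabla\cdot(\mathbf A\,L\psi+\partial_j\psi\,\nabla A_j)-(\nabla\cdot\mathbf A)L\psi+\nabla A_j\cdot\nabla\partial_j\psi,$$

and each field here, under the divergence or not, has norm $O(\Gamma^{-1})$. Consequently $\rho(1-K)v=Z$, up to an error of norm $O(\delta^{1/2})$.

The mean wave number shift does not contribute to the variance, because $\langle vZ\rangle=-\frac12\langle\psi^2\nabla\cdot(w\mathbf A)\rangle=O(\Gamma^{-1})$. Using Eq. (17) to discard $\psi_\perp$, we find

$$\rho^2\xi_M^{-2}=\frac{\|Z\|^2}{\|v\|^2}+O(\delta^{1/2})=\frac{\langle A_r^2\psi^2\rangle}{\langle w^2\psi^2\rangle}+O(\delta^{1/2}). \tag{20}$$

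The radial component is $A_r=\partial_s(wc)/c$, and its square is slow. Equation (18) turns Eq. (20) into Eq. (8), since replacing $\rho$ by $\Gamma$ changes the integrals by only $O(\Gamma^{-2/5})$.

The same steps give $b^2$ as the ratio in Eq. (8) with $(c\,\partial_sW)^2$ in the numerator. On each ray

$$\int[\partial_s(Wc)]^2ds=\int(c\,\partial_sW)^2ds+\frac{\pi^2}4\int(Wc)^2ds,$$

so comparison with Eq. (6) yields $\Gamma/\xi_w=\pi/2+O(\delta^{1/2})$.

It remains to bound Eq. (8), and it is enough to do so one ray at a time. Along a ray

$$f=Wc=\cos^2(\gamma_1s)\cos^2(\gamma_2s)\cos(\gamma_0s),\qquad 0\le s\le\pi/2\gamma_1,$$

with $\gamma_0=\pi/2$, $\gamma_1^2+\gamma_2^2=2\gamma_0^2$, and $\gamma_2\le\gamma_0\le\gamma_1$. Let braces denote the average with weight $f^2$. Put $T_i=\gamma_i\tan\gamma_is$ and $P=-f'/f=2T_1+2T_2+T_0$. The quantity required is $\beta^2=\{P^2\}$. Integration by parts gives $\{g'\}=2\{gP\}$ for $g=s$ and $g=T_i$. Therefore

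$$\{sP\}=\tfrac12,\qquad \gamma_i^2+\{T_i^2\}=2\{T_iP\},\qquad 2\beta^2=5\gamma_0^2+\{2T_1^2+2T_2^2+T_0^2\}. \tag{21}$$

By the Schwarz inequality the last average is at least $\beta^2/5$. Hence $\beta\ge5\gamma_0/3=5\pi/6$, with equality along the diagonals of the square.

For the upper bound, note that $\gamma\tan\gamma s$ is a power series in $\gamma^2$ with positive coefficients and first term $\gamma^2s$. It follows that

$$P\ge5T_0,\qquad \gamma_2^2P\ge5\gamma_0^2T_2,\qquad 2T_1+(5\gamma_0^2-2\gamma_1^2)s\le P\le\frac{5\gamma_0^2}{\gamma_1^2}T_1 .$$

The last of these inequalities gives $\{sT_1\}\ge\gamma_1^2/(10\gamma_0^2)$. Substituting the other three in the middle relation of Eq. (21), we obtain

$$\{T_0^2\}\le\frac{\gamma_0^2}9,\qquad \{T_2^2\}\le\frac{\gamma_2^4}{9\gamma_0^2},\qquad \{T_1^2\}\le\frac{2\gamma_1^4}{15\gamma_0^2}.$$

Since $\gamma_1^4+\gamma_2^4\le4\gamma_0^4$, we conclude that $2\beta^2\le(5+\frac19+\frac{16}{15})\gamma_0^2$, that is, $\beta^2\le139\pi^2/180$. This completes the proof of (iii).

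These derivations use the dynamics only through the inequality $\|L\psi\|^2\le\varepsilon$. They therefore apply to any weighting of the images that respects it, including a single image. To reach the convention of Ref. [5], divide Eq. (10) by $\int\psi^2$ and integrate up to times $T\to\infty$ at which $\int\psi^2$ is bounded below. The time average of $\epsilon(t)=\int(L\psi)^2/\int\psi^2$ is then at most $\varepsilon$, while $\epsilon(t)\ge\varepsilon_c$ at all times. Suppose that the window passes at least a fraction $1/\Lambda_0$ of the intensity of each image. Normalizing the windowed images separately then preserves the inequality, with $\varepsilon$ replaced by $\varepsilon_c+\Lambda_0(\varepsilon-\varepsilon_c)$.

In the setting of (iii), Eq. (18) supplies such a $\Lambda_0$ for every image in which $\Gamma^2[\epsilon(t)-\varepsilon_c]$ is below a fixed small constant. The remaining images occupy a fraction $O(\delta)$ of the time. With these left out, Eqs. (8) and (9) hold unchanged for the estimator of Ref. [5].

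To compare with the fit (1), we read $\Gamma$ there as the radius in the units of Eq. (2), as in the caption of Fig. 1 of Ref. [5]. The fitted $b$ is 2.8, against $2.565$ for a uniform state. At the end point the fit extrapolates to $\Gamma/\xi_M=2.81$, against the range $2.617$ to $2.761$ of Eq. (9). Neither prediction has an adjustable parameter. The simulations had $\varepsilon\Gamma^2\ge9\pi^2$ and lie between our two limits, so exact agreement is not expected. The two limits differ by less than 8%, which suggests why one value of $b$ fits all the data.

Most of the effect comes from the measurement. Even at onset, where the pattern spans the cell, the intrinsic term $\pi^2/4\Gamma^2$ is only 32% to 36% of $\xi_M^{-2}$. The window supplies the rest. This puts the image size explanation of Becker and Ahlers [6] on a quantitative footing. They also pointed out that a structure factor of width $\varepsilon^{1/2}$ with Lorentzian tails would have a variance of order $\varepsilon^{1/2}$, and so imitate an exponent $1/4$. For Eq. (2), the bound (5) excludes that possibility.

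The sum rule limits the switching rate as well. Let $\mathcal C(\tau)=\langle\psi(t+\tau)\psi(t)\rangle$. We differentiate in $\tau$, use Eq. (2), and write $\varepsilon-L^2=(\varepsilon-\varepsilon_c)-(L^2-\varepsilon_c)$. The first part contributes at most $\varepsilon-\varepsilon_c$ in magnitude. The operator in the second part is nonnegative, so by the Schwarz inequality it contributes at most $\|L\psi\|^2-\varepsilon_c$. After an integration by parts, Hölder's inequality bounds the nonlinear terms by $GN$, with $G=(1+g_2^2/g_3^2)^{1/2}$. Equation (11) then gives

$$\mathcal C(\tau)\ge1-(1+G)(\varepsilon-\varepsilon_c)\,\tau . \tag{22}$$

For the couplings of Ref. [5], $G\simeq2$. In a cell of any size, no finite fraction of the intensity can pass from one orientation to another in a time much shorter than $(\varepsilon-\varepsilon_c)^{-1}$. This agrees with the size independent switching rate found in those simulations.

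The lower bound on the correlation length is not peculiar to the model. Consider the rotating Boussinesq equations at infinite Prandtl number, without centrifugal force, in a horizontally periodic layer with stress free plates. Expand the temperature deviation $\Theta$ in modes $e^{i\mathbf k\cdot\mathbf x}\sin n\pi z$, and put $\kappa^2=k^2+n^2\pi^2$. At Rayleigh number $R=(1+\varepsilon)R_c$ and Taylor number $\mathrm{Ta}$, the vertical velocity in each mode is $\kappa^2(R/R_n)\Theta$. Here $R_n(k)=(\kappa^6+n^2\pi^2\mathrm{Ta})/k^2$ and $R_c=\min_kR_1$. Advection conserves $\int\Theta^2$. The argument leading to Eq. (11) therefore gives, for the normalized mean power $S_{\mathbf kn}$ of any persistent solution,

$$\sum\kappa^2\left(1-\frac{R_c}{R_n}\right)S_{\mathbf kn}\le\varepsilon\sum\kappa^2\frac{R_c}{R_n}S_{\mathbf kn}\le\frac{R_c}{\pi^2}\,\varepsilon . \tag{23}$$

We have $R_n\ge R_1$, and $R_1$ has a single nondegenerate minimum, at $k=k_c$, and diverges at small and large $k$. The coefficient of $S_{\mathbf kn}$ on the left is thus at least a constant times $(k-k_c)^2$. Hence $\xi\ge\xi_*\varepsilon^{-1/2}$, where $\xi_*>0$ depends on the rotation rate but not on the size of the layer.

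In conclusion, the empirical law (1) is a form of the asymptotic relation (6). Its size dependent term is fixed at onset, and in uniform states, by the geometry of the cell and of the window. The correlation length of the unwindowed pattern can never fall below $\varepsilon^{-1/2}$. Two things are left open. We have not determined $\xi_w$ and $b$ through the crossover, where they depend on the state. Nor have we shown that $\xi$ is no larger than a multiple of $\varepsilon^{-1/2}$ in an infinite system. That bound is false for ideal straight rolls, so a proof must use properties of the chaotic state itself. Since $b$ can be computed from the images, Eq. (6) also offers a direct way to remove the window term from experimental data.

---

[1] G. Küppers and D. Lortz, J. Fluid Mech. **35**, 609 (1969).

[2] Y. Tu and M. C. Cross, Phys. Rev. Lett. **69**, 2515 (1992).

[3] Y. Hu, R. E. Ecke, and G. Ahlers, Phys. Rev. Lett. **74**, 5040 (1995).

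[4] D. Laveder, T. Passot, Y. Ponty, and P. L. Sulem, Phys. Rev. E **59**, R4745 (1999).

[5] M. C. Cross, M. Louie, and D. Meiron, Phys. Rev. E **63**, 045201 (2001); arXiv:nlin/0011048.

[6] N. Becker and G. Ahlers, *The domain chaos puzzle and the calculation of the structure factor and its half-width*, arXiv:nlin/0511065; see also arXiv:nlin/0407051.

[7] J. D. Scheel and M. C. Cross, Phys. Rev. E **72**, 056315 (2005).

[8] N. Becker, J. D. Scheel, M. C. Cross, and G. Ahlers, *Effect of the centrifugal force on domain chaos in Rayleigh-Bénard convection*, arXiv:nlin/0511028.

[9] M. C. Cross, D. Meiron, and Y. Tu, Chaos **4**, 607 (1994).

[10] D. D. Joseph, *Stability of Fluid Motions* (Springer, Berlin, 1976).

[11] F. J. Harris, Proc. IEEE **66**, 51 (1978).

[12] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Ch. 3.

[13] S. N. Brown and K. Stewartson, Proc. R. Soc. London A **360**, 455 (1978); G. Ahlers, M. C. Cross, P. C. Hohenberg, and S. Safran, J. Fluid Mech. **110**, 297 (1981).

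[14] J. Galkowski, E. A. Spence, and J. Wunsch, *Optimal constants in nontrapping resolvent estimates and applications in numerical analysis*, arXiv:1810.13426.

[15] F. Rellich, Math. Z. **46**, 635 (1940); C. S. Morawetz and D. Ludwig, Commun. Pure Appl. Math. **21**, 187 (1968).

[16] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, Cambridge, 1934), Ch. 7.
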